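\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Ehr}{\operatorname{Ehr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}

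\begin{document}

\title[Hodge number duality in general type]
{A short proof of Hodge number duality for mirrors of hypersurfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The first test for a proposed mirror pair is the exchange of Hodge numbers. For Calabi-Yau complete intersections in toric varieties it was carried out by Batyrev and Borisov \cite{BB96}. The mirror of a variety of general type is expected to be a Landau-Ginzburg model, see \cite{KKOY09}. Gross, Katzarkov and Ruddat \cite{GKR17} extracted from such a model the singular locus of one fibre, together with its sheaf of vanishing cycles. They proved that this pair passes the test for hypersurfaces in smooth toric varieties. We give a short proof of their theorem.

Here is the statement. Let $M\cong\ZZ^{d+1}$ with $d\ge0$, and put $n=d+2$. Let $\Delta\subset M_\RR$ be a lattice polytope of dimension $d+1$ such that $\PP_\Delta$ is smooth and the set $I$ of interior lattice points is non-empty. A general section of $\shO_{\PP_\Delta}(1)$ defines a smooth hypersurface $\check S\subset\PP_\Delta$, and also a function $\check w$ on the total space $\check X$ of $\shO_{\PP_\Delta}(-1)$.

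Let $g$ be the least concave function on $\Delta$ with $g\ge0$ and $g|_I\ge1$. The mirror depends on a triangulation $\sP$ of $\Delta$ into unimodular simplices which is \emph{star-like}, meaning that $\sP$ is regular and $g$ is affine on each simplex.\footnote{The function $-g$ is called $h_*$ in \cite{GKR17}, and its domains of linearity form the subdivision $\sP_*$.} We assume that one is given. It defines a projective toric resolution
\[
\pi:X\to X_\sigma
\]
of the $n$-dimensional affine toric variety of the cone $\sigma$ over $\Delta\times\{1\}$. We identify the character lattice $\bar N$ of the open torus $T\subset X$ with the lattice of integral affine functions on $M_\RR$. Let $A\subset\bar N$ consist of the constant function $\rho=1$ and the lattice distances from the facets of $\Delta$. The mirror potential is
\[
w=\sum_{a\in A}c_az^a:X\to\CC
\]
with general coefficients. One sets $S=\Sing w^{-1}(0)$ and $\shF_S=\phi_w\CC[1]$, where $\phi_w$ is the vanishing cycle functor at the value $0$. With the Hodge filtration of $\shF_S$ shifted by one, the Hodge numbers are
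\begin{gather*}
h^{p,q}(X,w)=\dim\Gr_F^p\HH^{p+q-1}(S,\phi_w\CC),\\
h^{p,q}(S,\shF_S)=\dim\Gr^p_F\HH^{p+q}(S,\shF_S)=h^{p+1,q+1}(X,w),
\end{gather*}
and likewise for $(\check X,\check w)$.

\begin{theorem}[{\cite[Thms.~0.5, 5.11]{GKR17}}]\label{main}
For all $p,q$ we have
\[
h^{p,q}(\check S)=h^{d-p,q}(S,\shF_S).
\]
\end{theorem}

\begin{corollary}\label{cor}
We have $h^{p,q}(\check S,\shF_{\check S})=h^{d-p,q}(S,\shF_S)$, or equivalently $h^{p,q}(\check X,\check w)=h^{n-p,q}(X,w)$.
\end{corollary}

As far as we know, the proof in \cite{GKR17} has remained the only one. It describes the components of $w^{-1}(0)$ and all their intersections, and then studies the weight spectral sequence, using M\"obius inversion and binomial identities for the Euler characteristics and complexes of Gysin maps for a vanishing theorem. Harder and Lee \cite{HL24} have since proved a very general duality for irregular Hodge numbers by tropical degeneration, extended to non-simplicial fans by Wang \cite{Wa26a}. In general type Harder and Lee have to change the potential, and they leave the comparison with vanishing cycles as an expectation, see \cite[\S1.5]{HL24}.

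Our proof cuts the \emph{total space} into the torus $T$ and the toric boundary $\partial X$, and applies $\phi_w$ to the sequence
\[
0\to\QQ_T\to\QQ_X\to\QQ_{\partial X}\to0.
\]
It rests on three observations.
\begin{enumerate}
\item On each boundary orbit $w$ is a sum of coordinates. Hence $\partial X$ contributes to $h^{p,q}(X,w)$ only for $p\le q$.
\item On $X_\sigma$, the vanishing cycles of $\QQ_T$ form a shifted perverse sheaf supported at one point. Hence $T$ contributes only for $p+q=n$.
\item The Danilov-Khovanskii formula for $\check S$ is a sum of two terms. Up to a common sign, they are the Euler characteristics of these two contributions.
\end{enumerate}
By Poincar\'e duality, (1) and (2) confine the Hodge diamond of the mirror to its diagonal and its middle row. They also separate these two lines for $2p>n$, and then (3) determines every entry.

The outline of the last step, in which Euler characteristics and one line of a cross-shaped diamond give the other line, is taken from \cite{GKR17}. So is the comparison of the special and the nearby fibre on each orbit, which is used there for the diagonal Hodge numbers. Perverse sheaves were applied to Newton polytopes by Denef and Loeser \cite{DL91} and in \cite{BB96}. Nearby cycles on singular toric varieties were computed orbit by orbit by Matsui and Takeuchi \cite{MT11} for zeta functions, and by Steenbrink \cite{St14} in the Grothendieck ring. Our formula for the torus is a variant of the known formulae for Newton non-degenerate singularities \cite{Da79}, \cite{Sta17}. Its analogue at infinity is applied to mirror symmetry in \cite{Wa26b}.

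We use no result of \cite{GKR17}. Besides basic toric geometry, the inputs are the classical facts on hypersurfaces recalled in \S\ref{sec-hyp} and four general properties of vanishing cycles recalled in \S\ref{sec-van}. For the latter we use Saito's formalism, because it applies to extensions by zero. The elementary facts about $\Delta$ and $w$ are proved in \S\ref{sec-setup}, and the theorem is proved in \S\ref{sec-proof}.

\section{The setup: The potential and its Newton polytope}\label{sec-setup}

\subsection{The dual cone}
We have $X_\sigma=\Spec\CC[\check\sigma\cap\bar N]$, where $\check\sigma$ is the cone of affine functions that are non-negative on $\Delta$. Thus $w$ is the pullback of a function on $X_\sigma$, which we also call $w$. Let $o\in X_\sigma$ be the torus fixed point.

Faces $\omega$ of $\Delta$ and simplices $\tau$ of $\sP$ are always non-empty, and $\omega=\Delta$ is allowed. Put $A_\omega=\{a\in A\mid a|_\omega=0\}$. Since $\PP_\Delta$ is smooth, $A_\omega$ has $\codim\omega$ elements and $A_\omega\cup\{\rho\}$ is part of a basis of $\bar N$. Every $x\in\check\sigma$ has a unique expression
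\begin{equation}\label{expand}
x=k\rho+\sum_{a\in A_\omega}k_aa,\qquad k\ge0,\quad k_a>0.
\end{equation}
Here $k$ is the minimum of $x$ on $\Delta$ and $\omega$ is the face on which it is attained. The coefficients are integers if and only if $x\in\bar N$. We set $\deg x=k+\sum k_a$.

By the minimality of $g$ we have $g\le a$ for all $a\in A$. In particular $g=0$ on $\partial\Delta$ and $g=1$ on $I$.

\begin{lemma}\label{starlike}
\begin{enumerate}
\item On each maximal simplex $\tau\in\sP$, the function $g$ agrees with an element $a_\tau$ of $A$.
\item For each vertex $v$ of $\Delta$ there is a point $v'\in I$ with $a(v')=1$ for all $a\in A_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x$ be the affine function extending $g|_\tau$. It is integral because $\tau$ is unimodular. Concavity gives $x\ge g$ on $\Delta$, so $x\in\check\sigma\setminus\{0\}$. Choose a vertex $m$ of $\tau$ with $x(m)\ne0$. Then $m\in I$ and $x(m)=1$. By \eqref{expand}, $x$ is a sum of elements of $A$. Each of them is at least $1$ at $m$, so there is only one summand.

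(2) Use the elements $x_1,\dots,x_{d+1}$ of $A_v$ as coordinates centred at $v$. For small $\epsilon>0$, every $a\in A$ is at least $\epsilon$ at the point $(\epsilon,\dots,\epsilon)$, and by (1) so is $g$. Let $k$ be the minimum of $\sum x_i$ on $I$, attained at $v'$. The minimality of $g$ gives $g\le\frac1k\sum x_i$, hence $k\le d+1$. The $x_i(v')$ are positive integers, so they all equal $1$.
\end{proof}

\begin{remark}
Part (2) says that $K_{\PP_\Delta}+\check S$ is nef, cf.\ \cite[\S2.3]{GKR17}. The triangulation is needed for this: (2) fails for the smooth polytope $\{x\in\RR_{\ge0}^3\mid1\le x_1+x_2+x_3\le5\}$.
\end{remark}

The Newton polytopes of $w$ and of $w-t$, $t\neq0$, are
\[
\check\Delta_0=\Conv(A),\qquad\check\Delta=\Conv(A\cup\{0\}).
\]
For a lattice polytope $P$, let $\Ehr_P(u)=\sum_{k\ge0}l(kP)u^k$, where $l$ counts lattice points.

\begin{lemma}\label{count}
Summing over the faces of $\Delta$, we have
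\[
\Ehr_{\check\Delta}(u)-\Ehr_{\check\Delta_0}(u)=\frac{u}{(1-u)^2}\sum_\omega\Big(\frac u{1-u}\Big)^{\codim\omega}.
\]
\end{lemma}

\begin{proof}
Let $x\in\check\sigma$ and let $v$ be a vertex of the face $\omega$ in \eqref{expand}. Then $\deg x=x(v')$ by Lemma~\ref{starlike},(2). All elements of $A$ are at least $1$ at $v'$, so $x\in\check\Delta_0$ implies $\deg x\ge1$. Also $\deg x=1$ implies $x\in\check\Delta_0$, by \eqref{expand}. Thus each half-line from the origin in $\check\sigma$ meets $\check\Delta_0$ in a segment $1\le\deg\le\lambda$, and it meets $\check\Delta=[0,1]\cdot\check\Delta_0$ in the segment $0\le\deg\le\lambda$. Therefore
\[
k\check\Delta\setminus k\check\Delta_0=\{x\in\check\sigma\mid\deg x<k\}\qquad(k\ge0).
\]
The difference of the two series is then $\frac u{1-u}\sum_{x\in\check\sigma\cap\bar N}u^{\deg x}$, and \eqref{expand} evaluates this sum.
\end{proof}

\subsection{Orbits and the central fibre}
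For $B\subseteq A$ write $w_B=\sum_{a\in B}c_az^a$. By Bertini's theorem, general coefficients are non-zero and satisfy
\begin{equation}\label{general}
\text{$0$ is a regular value of $w_B:T\to\CC$ for every non-empty $B\subseteq A$.}
\end{equation}
Let $O_\tau\subset X$ and $O_\omega\subset X_\sigma$ be the orbits given by the cones over a simplex $\tau$ and a face $\omega$. The $O_\tau$ partition $\partial X=X\setminus T$. Let $\Delta(\tau)$ be the smallest face containing $\tau$.

\begin{lemma}\label{fibre}
\begin{enumerate}
\item Let $\omega=\Delta(\tau)$, $r=\codim\omega$ and $s=\dim\omega-\dim\tau$. Then $O_\tau\cong O_\omega\times(\CC^*)^s$, with $\pi$ the first projection. The closure of $O_\omega=(\CC^*)^r$ in $X_\sigma$ is $\CC^r$, and $w$ restricts to the sum of its coordinates.
\item $S$ is compact.
\item $w^{-1}(0)\subset X$ is a reduced normal crossings divisor.
\end{enumerate}
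\end{lemma}

\begin{proof}
(1) The character lattice $\omega^\perp\cap\bar N$ of $O_\omega$ is a direct summand of corank $s$ in the character lattice $\tau^\perp\cap\bar N$ of $O_\tau$. The monoid $\omega^\perp\cap\check\sigma\cap\bar N$ is freely generated by $A_\omega$. So the $c_az^a$ with $a\in A_\omega$ are coordinates on the closure of $O_\omega$, and the other terms of $w$ vanish there.

(2) By (1), $w$ has no critical point on $O_\tau$ if $r>0$. By \eqref{general}, $S\cap T=\emptyset$. Hence $S$ is a closed subset of $\pi^{-1}(o)$.

(3) A maximal simplex $\tau$ with vertices $m_1,\dots,m_n$ gives a chart $\CC^n$ on which $z^a=\prod_jy_j^{a(m_j)}$. By Lemma~\ref{starlike},(1),
\[
w=f\cdot\prod_{m_j\in I}y_j,\qquad f=\sum_{a\in A}c_az^{a-a_\tau},
\]
and $f$ is a polynomial because $a\ge a_\tau$ on $\tau$. Setting any collection of the $y_j$ to zero turns $f$ into $z^{-a_\tau}w_B$ for some $B\ni a_\tau$. By \eqref{general}, $f=0$ is therefore smooth and transverse to all orbits.
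\end{proof}

\section{Hodge numbers of toric hypersurfaces}\label{sec-hyp}

For a graded mixed Hodge structure $V^\bullet$, put
\[
e(V^\bullet)=\sum_{i,p}(-1)^i\dim\Gr_F^pV^i\cdot u^p.
\]
The functor $\Gr_F^p$ is exact, so $e$ is additive in long exact sequences. For a variety $Z$ put $e(Z)=e(H^\bullet_c(Z))$. A Laurent polynomial is \emph{non-degenerate} if its truncation to each face of its Newton polytope, including the whole polytope, has $0$ as a regular value on the torus.

\begin{theorem}\label{classical}
Let $P\subset\RR^r$ be a lattice polytope.
\begin{enumerate}
\item If $Z\subset(\CC^*)^r$ is defined by a non-degenerate Laurent polynomial with Newton polytope $P$, then
\[
u\,e(Z)=(u-1)^r+(u-1)^{r+1}\Ehr_P(u).
\]
\item Let $\Ehr^\circ_P(u)$ be the series counting relative interior lattice points of $kP$, $k\ge1$. Then $\Ehr_P^\circ(1/u)=(-1)^{\dim P+1}\Ehr_P(u)$ as rational functions.
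\end{enumerate}
\end{theorem}

For $\dim P=r$, part (1) is the formula of Danilov and Khovanskii \cite[\S4]{DK86}, in the form given in \cite[\S3]{BB96}. The general case follows, since an extra factor $\CC^*$ multiplies both sides by $u-1$. Part (2) is Ehrhart-Macdonald reciprocity \cite[Thm.~4.4]{BR07}.

Summing (1) over the orbits of $\PP_\Delta$ gives
\begin{equation}\label{alphabeta}
u\,e(\check S)=\alpha(u)+\beta(u),
\end{equation}
where
\[
\alpha(u)=\sum_\omega(u-1)^{\dim\omega},\qquad
\beta(u)=\sum_\omega(u-1)^{\dim\omega+1}\Ehr_\omega(u).
\]
The cohomology of $\PP_\Delta$ is of type $(p,p)$, so $\alpha(u)=e(\PP_\Delta)=\sum_pb_{2p}(\PP_\Delta)u^p$. In particular $\alpha(u)=u^{d+1}\alpha(1/u)$. The Lefschetz hyperplane theorem and Poincar\'e duality give
\begin{equation}\label{lefschetz}
\begin{aligned}
h^{p,q}(\check S)&=0&&\text{unless $p=q$ or $p+q=d$},\\
h^{p,p}(\check S)&=b_{2p+2}(\PP_\Delta)&&\text{for $2p>d$}.
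\end{aligned}
\end{equation}

\section{The Hodge filtration on vanishing cycles}\label{sec-van}

We work in the bounded derived categories of mixed Hodge modules \cite[\S4]{Sa90}, and all functors are derived. Hypercohomology groups then carry mixed Hodge structures, which for constant coefficients are those of Deligne \cite{Sa00}. For $Z$ locally closed in a variety $Y$, we write $\QQ_Z$ for the constant sheaf on $Z$ extended by zero.

For a regular function $f$ on $Y$ with zero fibre $i:f^{-1}(0)\to Y$, the nearby and vanishing cycle functors form a distinguished triangle
\begin{equation}\label{triangle}
i^*\to\psi_f\to\phi_f\xrightarrow{+1}.
\end{equation}
It is immediate from the definition that $\phi_f\QQ_Z$ vanishes wherever $f$ is \emph{locally trivial} on $(Y,Z)$, that is, wherever the pair is locally analytically a product with a disk and $f$ is the projection. We need the following standard facts.

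\begin{theorem}\label{saito}
\begin{enumerate}
\item For a projective morphism $\nu:Y'\to Y$ we have $\phi_f\nu_*\cong\nu_*\phi_{f\circ\nu}$.
\item If $Z\subseteq Y$ is a smooth affine open subset of pure dimension $n$, then $\phi_f\QQ_Z[n-1]$ is perverse.
\item If $Y$ is smooth of dimension $n$ and $f^{-1}(0)$ is a reduced normal crossings divisor, then the Verdier dual of $\phi_f\QQ_Y[n-1]$ is its Tate twist $\phi_f\QQ_Y(n)[n-1]$.
\item For a complex $\shK$ on the line $\CC$ with coordinate $t$, the $j$th cohomology groups of $\psi_t\shK$ and of the stalk of $\shK$ at a general point have the same $\dim\Gr_F^p$.
\end{enumerate}
\end{theorem}

For (1) see \cite[Thm.~2.14]{Sa90}. Part (2) holds because extension by zero along an affine open embedding and $\phi_f[-1]$ both preserve perversity, see \cite[Cor.~4.1.3]{BBD82} and \cite[Thm.~5.2.21]{Di04}. In (3) the monodromy is unipotent, and the unipotent part of $\phi_f[-1]$ commutes with duality, see \cite{Sa89} and \cite[2.6]{Sa90}. Part (4) says that the Hodge numbers of an admissible variation are preserved in the limit, see \cite{SZ85} and \cite[\S3.2]{Sa88}.

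For $Z\subseteq X$ locally closed, we define
\begin{gather*}
H^i(Z,w)=\HH_c^{i-1}(w^{-1}(0),\phi_w\QQ_Z),\\
h^{p,q}(Z,w)=\dim\Gr_F^pH^{p+q}(Z,w),\qquad e(Z,w)=e(H^\bullet(Z,w)).
\end{gather*}
Since $S$ is compact, for $Z=X$ this agrees with the notation of the introduction. Lemma~\ref{fibre},(2)-(3) and Theorem~\ref{saito},(3) give $H^i(X,w)^*\cong H^{2n-i}(X,w)(n)$, so
\begin{equation}\label{duality}
h^{p,q}(X,w)=h^{n-p,n-q}(X,w).
\end{equation}
We also have a long exact sequence of mixed Hodge structures
\begin{equation}\label{les}
\cdots\to H^{i-1}(\partial X,w)\to H^i(T,w)\to H^i(X,w)\to H^i(\partial X,w)\to\cdots.
\end{equation}

\begin{remark}
In \cite{GKR17} the filtration $F$ is defined by Steenbrink's complex \cite{St76}, after extending $w$ to a projective map on a smooth variety whose zero fibre $Y_0$ has no further singular points. This gives the same numbers $h^{p,q}(X,w)$. Indeed, in both theories \eqref{triangle} yields a long exact sequence of mixed Hodge structures in which $H^i(Y_0)$ has Deligne's structure and $\HH^i(Y_0,\psi\QQ)$ has the $\dim\Gr_F^p$ of a smooth fibre. The map $H^i(Y_0)\to\HH^i(Y_0,\psi\QQ)$ is defined topologically. So its kernel, and hence its cokernel, has the same $\dim\Gr_F^p$ in both theories, and these determine $\dim\Gr_F^p\HH^i(Y_0,\phi\QQ)$.
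\end{remark}

\section{The Hodge diamond of the mirror}\label{sec-proof}

\subsection{The contribution of the boundary}

\begin{proposition}\label{boundary}
We have
\begin{enumerate}
\item $h^{p,q}(\partial X,w)=0$ for $p>q$,
\item $e(\partial X,w)=(-1)^n\beta(u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\tau\in\sP$ and use the notation of Lemma~\ref{fibre},(1). For $0\le j\le r$ let $Z_j=(\CC^*)^j\times\{0\}\subseteq\CC^r$, so that $Z_0=\{o\}$ and $Z_r=O_\omega$. For $j\ge1$ we have
\[
Z_j\cup Z_{j-1}=(\CC^*)^{j-1}\times\CC\times\{0\}.
\]
Replacing the $j$th coordinate by $w$ shows that $w$ is locally trivial on $(\CC^r,Z_j\cup Z_{j-1})$. Hence $\phi_w\QQ_{Z_j}\cong\phi_w\QQ_{Z_{j-1}}[-1]$. The point $o$ has no nearby cycles, so $\phi_w\QQ_{\{o\}}=\QQ_{\{o\}}[1]$. Therefore $\phi_w\QQ_{O_\omega}\cong\QQ_{\{o\}}[1-r]$.

Since $\pi_*\QQ_{O_\tau}=\QQ_{O_\omega}\otimes R\Gamma_c((\CC^*)^s,\QQ)$, Theorem~\ref{saito},(1) gives
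\[
H^i(O_\tau,w)\cong H_c^{i-r}((\CC^*)^s).
\]
The non-zero groups on the right are $H_c^{s+p}((\CC^*)^s)=\QQ(-p)^{\binom sp}$ with $0\le p\le s$. Thus $h^{p,q}(O_\tau,w)\ne0$ forces $q=r+s\ge p$, and
\[
e(O_\tau,w)=(-1)^r(u-1)^s.
\]
Now filter $\partial X$ by closed subsets, adding one orbit at a time. The resulting long exact sequences prove (1) and show that $e(\partial X,w)=\sum_\tau e(O_\tau,w)$.

The relative interior of a face $\omega$ is the disjoint union of the relative interiors of the unimodular simplices $\tau$ with $\Delta(\tau)=\omega$, and $\Ehr_\tau^\circ(u)=(u/(1-u))^{\dim\tau+1}$. By Theorem~\ref{classical},(2),
\[
\sum_{\Delta(\tau)=\omega}(u-1)^{-\dim\tau-1}=\Ehr^\circ_\omega(1/u)=(-1)^{\dim\omega+1}\Ehr_\omega(u).
\]
Multiplying by $(-1)^{\codim\omega}(u-1)^{\dim\omega+1}$ and summing over $\omega$ gives (2).
\end{proof}

\subsection{The contribution of the torus}

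\begin{proposition}\label{torus}
We have
\begin{enumerate}
\item $H^i(T,w)=0$ for $i\ne n$,
\item $e(T,w)=(-1)^n\alpha(u)$, and hence $\dim\Gr_F^pH^n(T,w)=b_{2p}(\PP_\Delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The tangent cone of $\check\Delta$ at its vertex $0$ is $\check\sigma$. So $X_\sigma$ is the chart $\{s_0\ne0\}$ of the projective toric variety $\PP_{\check\Delta}$, where $s_a$ denotes the section of $\shO(1)$ given by a lattice point $a\in\check\Delta$. Put
\[
Y=\Big\{\sum_{a\in A}c_as_a=t\,s_0\Big\}\subset\PP_{\check\Delta}\times\CC.
\]
The graph of $w$ embeds $X_\sigma$ as an open subset of $Y$, and the coordinate $t$ extends $w$ to a projective map $\bar w:Y\to\CC$.

We claim that $\bar w$ is locally trivial on $(Y,T)$ at every point $(x,0)\in Y$ with $x\neq o$. The orbit $O$ of $x$ corresponds to a face of $\check\Delta$ other than $\{0\}$, so the set $B$ of elements of $A$ on that face is non-empty. Choose $b\in B$. An invariant open neighbourhood of $O$ has the form $O\times U$, with $U$ an affine toric variety with a fixed point, and $T$ is the product of $O$ with the torus of $U$. On $O\times U\times\CC$ the variety $Y$ is cut out by
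\[
f=\Big(\sum_{a\in A}c_as_a-t\,s_0\Big)\Big/s_b.
\]
On the orbit $O$ and for $t=0$, this function is $z^{-b}w_B$. By \eqref{general} its derivative at $x$ with respect to some coordinate of $O$ is non-zero. By the implicit function theorem, applied after embedding $U$ in an affine space, we may replace that coordinate by $f$ without changing the projection to $U\times\CC$. Thus $Y$ is locally $\CC^{\dim O-1}\times U\times\CC$, with $\bar w$ the last coordinate and $T$ defined by a condition on the factor $U$ alone. This proves the claim.

It follows that $\phi_{\bar w}\QQ_T$ is supported at $o$. Since $\pi_*\QQ_T=\QQ_T$, Theorem~\ref{saito},(1) gives
\[
H^i(T,w)=\HH^{i-1}(\bar w^{-1}(0),\phi_{\bar w}\QQ_T).
\]
A perverse sheaf supported at a point is concentrated in degree $0$, so (1) follows from Theorem~\ref{saito},(2).

For (2), let $\shK=\bar w_*\QQ_T$. Its stalk at $t$ is $R\Gamma_c(T_t,\QQ)$, where $T_t=T\cap w^{-1}(t)$. By Theorem~\ref{saito},(1) we have $H^i(T,w)=H^{i-1}(\phi_t\shK)$. So \eqref{triangle} and Theorem~\ref{saito},(4) give, for general $t$,
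\[
e(T,w)=e(T_0)-e(T_t).
\]
By \eqref{general}, $w$ is non-degenerate, and so is $w-t$ when $t$ is non-zero and not a critical value of any $w_B$. Theorem~\ref{classical},(1) and Lemma~\ref{count} now yield
\begin{align*}
e(T,w)&=-\frac{(u-1)^{n+1}}{u}\big(\Ehr_{\check\Delta}(u)-\Ehr_{\check\Delta_0}(u)\big)\\
&=(-1)^n\sum_\omega u^{\codim\omega}(1-u)^{\dim\omega}\\
&=(-1)^nu^{d+1}\alpha(1/u)=(-1)^n\alpha(u).\qedhere
\end{align*}
\end{proof}

\subsection{The duality of Hodge numbers}

\begin{proof}[Proof of Theorem~\ref{main}]
By Serre duality on $\check S$, the theorem is equivalent to
\begin{equation}\label{goal}
h^{p+1,q+1}(X,w)=h^{p,d-q}(\check S).
\end{equation}
By \eqref{duality} and Serre duality, both sides are invariant under $(p,q)\mapsto(d-p,d-q)$.

If $p>q$ and $p+q\ne d$, the left side of \eqref{goal} vanishes by \eqref{les} and Propositions~\ref{boundary},(1) and \ref{torus},(1). By the symmetry it also vanishes if $p<q$ and $p+q\ne d$. In view of \eqref{lefschetz}, both sides are therefore zero unless $q=p$ or $q=d-p$.

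Next, \eqref{les}, Propositions~\ref{boundary},(2) and \ref{torus},(2), and \eqref{alphabeta} give
\[
e(X,w)=(-1)^n\big(\alpha(u)+\beta(u)\big)=(-1)^du\,e(\check S).
\]
Comparing coefficients of $u^{p+1}$, we see that for each $p$ the two sides of \eqref{goal} have the same alternating sum over $q$. This settles the case $2p=d$, where the sum has only one term.

By the symmetry we may now assume $2p>d$. The sum then has two terms, so it suffices to treat $q=d-p$. As $2(p+1)>n$, Proposition~\ref{boundary},(1) shows that $\Gr_F^{p+1}H^i(\partial X,w)=0$ for $i\le n$. Hence \eqref{les}, Proposition~\ref{torus},(2) and \eqref{lefschetz} give
\[
\dim\Gr_F^{p+1}H^n(X,w)=\dim\Gr_F^{p+1}H^n(T,w)=b_{2p+2}(\PP_\Delta)=h^{p,p}(\check S),
\]
which is \eqref{goal} for $q=d-p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The fibre $\check w^{-1}(0)$ consists of the zero section and the restriction of the line bundle to $\check S$, which meet transversally along $\check S$. The Milnor fibre at a point of $\check S$ is homotopy equivalent to a circle, oriented as a loop around the zero section. So $\phi_{\check w}\QQ_{\check X}[1]$ is a constant sheaf of rank one on $\check S$. On each component it is thus $\QQ(-k)$ for some $k$, and Theorem~\ref{saito},(3) gives $k+d=n-k$, that is, $k=1$. Hence
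\[
h^{p,q}(\check S,\shF_{\check S})=h^{p+1,q+1}(\check X,\check w)=h^{p,q}(\check S),
\]
and Theorem~\ref{main} applies.
\end{proof}

\begin{example}
For $\Delta=[0,3]\times[0,2]$ the curve $\check S$ has genus two, and
\[
\alpha(u)=1+2u+u^2,\qquad\beta(u)=-1-3u-2u^2.
\]
The coefficients of $u^2$ give $h^{1,0}(S,\shF_S)=1$, coming from the torus, and $h^{1,1}(S,\shF_S)=2$, coming from the boundary. By \eqref{duality}, $h^{0,1}(S,\shF_S)=1$ and $h^{0,0}(S,\shF_S)=2$.
\end{example}

\end{document}
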